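\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\tr}{\mathrm{tr}}

\numberwithin{equation}{section}
\usepackage[colorlinks,linktocpage]{hyperref}
\hypersetup{citecolor=blue,linkcolor=blue}

\begin{document}
\title[Detection and embedded primes for $BPU(n)$]{Detection and embedded primes in the mod $p$ cohomology of $BPU(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

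\begin{abstract}
Let $p$ be an odd prime and let $p^k$ be the largest power of $p$ dividing $n$. We prove that the mod $p$ cohomology of $BPU(n)$ is not detected by abelian subgroups if $k\geq 2$, and is not detected by nilpotent subgroups of class at most $c$ if $k\geq(2p^2+p)c$. Thus Adams' detection conjecture cannot be repaired by allowing subgroups of bounded nilpotency class, even for simple Lie groups. The same construction gives $k(k-1)/2$ embedded primes of the cohomology ring and an upper bound for its depth.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Let $G$ be a compact Lie group and $p$ an odd prime. For a closed subgroup $K\subset G$ and a class $u\in H^*(BG;\Ff_p)$, we write $u|_K$ for the restriction of $u$ to $BK$. A family of closed subgroups \emph{detects} $H^*(BG;\Ff_p)$ if every nonzero class has nonzero restriction to some member of the family.

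By Quillen's work \cite{Qui71}, a class that vanishes on all elementary abelian $p$-subgroups is nilpotent. Adams conjectured that for connected $G$ such a class is zero (see \cite[Conjecture 1.1]{VV05}). This holds when $H^*(BG;\Zz)$ has no $p$-torsion. Vavpeti\v c and Viruel \cite{VV05} proved it for the projective unitary group $PU(p)$, and Kameko and Yagita \cite{KY08} for several exceptional groups.

This paper is concerned with $PU(n)=U(n)/S^1$ for arbitrary $n$. Vistoli \cite{Vis07} described the integral cohomology ring of $BPU(p)$. Fan \cite{FanA} found the corresponding mod $p$ formula, and a topological proof of Vistoli's, by computing the restrictions to two abelian subgroups. The detection theorem of Vavpeti\v c and Viruel is what makes this method work. To extend it to general $n$ one has to know which subgroups are needed for detection. The following result shows that elementary abelian subgroups are not enough. Here and below $\chi\in H^3(BPU(n);\Ff_p)$ is the reduction of the canonical generator of $H^3(BPU(n);\Zz)\cong\Zz/n$.

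\begin{thm}[Fan {\cite{FanB}}]\label{thm:Fan}
There is a class $\alpha\in H^{2p^2(p-1)}(BPU(p^2);\Ff_p)$ such that $\chi\alpha$ is nonzero and vanishes on every elementary abelian $p$-subgroup of $PU(p^2)$.
\end{thm}

It is conjectured in \cite{FanB} that Adams' conjecture fails for $PU(n)$ whenever $p^2\mid n$. It is also shown there that the integral lift of $\chi\alpha$ is detected by the abelian subgroup $(\Zz/p^2)^2$. One may therefore hope that abelian subgroups still detect, or at least abelian subgroups together with groups of Heisenberg type. Our main result is that no bound on the nilpotency class suffices.

\begin{thm}\label{thm:main}
Let $p$ be an odd prime, let $n=p^km$ with $p\nmid m$, and let $c\geq 1$. Suppose that either
\[c=1\ \text{ and }\ k\geq 2,\qquad\text{or}\qquad k\geq(2p^2+p)c.\]
Then there is a class $\alpha\in H^*(BPU(n);\Ff_p)$ of even degree such that $\chi\alpha$ is nonzero and vanishes on every closed nilpotent subgroup of $PU(n)$ of class at most $c$.
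\end{thm}

The case $c=1$ contains the conjecture of \cite{FanB}. It also shows that when $p^2\mid n$, the ring $H^*(BPU(n);\Ff_p)$ cannot be computed as in \cite{FanA} from its restrictions to any collection of abelian subgroups.

Our second result locates the undetected classes in the spectrum of the cohomology ring. For an elementary abelian $p$-subgroup $E\subset G$, let $\pp_E\subset H^*(BG;\Ff_p)$ be the prime ideal of classes with nilpotent restriction to $E$. Recall that an associated prime is \emph{embedded} if it is not a minimal prime.

\begin{thm}\label{thm:primes}
Let $p$ be an odd prime and let $n=p^km$ with $p\nmid m$ and $k\geq2$. For each pair of integers $i\geq0$, $j\geq2$ with $i+j\leq k$, there is an elementary abelian $p$-subgroup $E_{i,j}\subset PU(n)$ of rank
\[2i+j+\frac{n}{p^{i+j}}-1\]
such that $\pp_{E_{i,j}}$ is an embedded prime of $H^*(BPU(n);\Ff_p)$. These $k(k-1)/2$ primes are distinct. In particular,
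\[\operatorname{depth}H^*(BPU(n);\Ff_p)\leq k+m-1.\]
\end{thm}

\begin{rem}
We do not obtain a formula for $H^*(BPU(n);\Ff_p)$ for general $n$. The two theorems describe features that any such formula must have. We do not know whether Theorem \ref{thm:primes} lists all the embedded primes, or whether the bound on the depth is always attained. Our construction needs $p$ to be odd; for nilpotent classes of a connected group at the prime $2$, see Kameko \cite{Kam19}.
\end{rem}

The proofs use one explicit class. Let $T$ be the diagonal maximal torus of $PU(n)$, and let $A\cong(\Zz/p)^j$ permute the coordinates freely. On $P=T\rtimes A$ we consider the class $z$ of degree $2p+3$ obtained by multiplying $\chi$ with the transfer of an Euler class from $T\rtimes\Zz/p$. A congruence in the ring of cyclotomic integers shows that $z\neq0$ for every $j$. On the other hand, in a nilpotent subgroup of $P$ of bounded class, a transfer of fixed degree vanishes once the index is large. Finally, $P$ is the centralizer of an elementary abelian subgroup, and this allows us to transfer a multiple of $z$ to a nonzero class on $PU(n)$.

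\begin{nota}
From now on $p$ is an odd prime, $\omega=e^{2\pi\sqrt{-1}/p}$, and $H^*(-)$ means cohomology with coefficients in $\Ff_p$. Subgroups are closed, representations are complex, and Chern classes are reduced mod $p$. Characters of tori are written additively and identified with their first Chern classes. We write $\beta$ for the Bockstein and $\mathcal P^1$ for the first Steenrod power.
\end{nota}

\section{Classical results for $BPU(n)$ and the transfer}\label{sec:classical}
For a subgroup $K\subset PU(n)$ with preimage $\tilde K\subset U(n)$, the class $\chi|_K$ is the mod $p$ reduction of the class of the central extension $S^1\to\tilde K\to K$. Hence $\chi|_K=0$ if $K$ lifts to $U(n)$. Moreover, if a homomorphism $\tilde K\to U(n')$ is the identity on scalars, then the induced homomorphism $K\to PU(n')$ pulls $\chi$ back to $\chi|_K$.

Let $\sigma,\tau\in PU(p)$ be the images of the cyclic permutation matrix and of $\mathrm{diag}(1,\omega,\dots,\omega^{p-1})$. Put
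\[\Gamma=\langle\sigma,\tau\rangle\cong(\Zz/p)^2,\qquad N_p=T_{PU(p)}\rtimes\langle\sigma\rangle,\]
where $T_{PU(p)}$ is the diagonal torus. Let $\xi,\eta\in H^2(B\Gamma)$ be the Bocksteins of the basis of $H^1(B\Gamma)$ dual to $\sigma,\tau$. We also write $\xi$ for the corresponding class on $N_p$, pulled back from its quotient $\langle\sigma\rangle$. By \cite[proof of Lemma 3.2]{FanA},
\begin{equation}\label{eq:Gamma}
\chi|_\Gamma\neq0,\qquad(\beta\mathcal P^1\chi)|_\Gamma\in\Ff_p^\times\cdot(\xi^p\eta-\eta^p\xi).
\end{equation}

\begin{thm}[Vavpeti\v c--Viruel {\cite{VV05}}]\label{thm:VV}
The subgroups $T_{PU(p)}$ and $\Gamma$ detect $H^*(BN_p)$.
\end{thm}
\begin{proof}
By Lemmas 2.1 and 2.2 of the arXiv version of \cite{VV05}, elementary abelian $p$-subgroups detect $H^*(BN_p)$. Since $1-\sigma^i$ is surjective on $T_{PU(p)}$ for $0<i<p$, every element outside the torus is conjugate to a nontrivial power of $\sigma$. The centralizer of such a power is $\Gamma$. So every elementary abelian $p$-subgroup is conjugate into $T_{PU(p)}$ or $\Gamma$.
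\end{proof}

Next we recall some facts about an arbitrary compact Lie group $G$. If $E$ is an elementary abelian $p$-group, then $H^*(BE)$ modulo nilpotents is the ring of polynomials on $E$. So for $E\subset G$, a class $u\in H^*(BG)$ has a value $u(v)\in\overline\Ff_p$ at each point $v\in E\otimes\overline\Ff_p$.

\begin{thm}[Quillen {\cite{Qui71}}]\label{thm:Quillen}
The algebra $H^*(BG)$ is finitely generated. Every ring homomorphism $H^*(BG)\to\overline\Ff_p$ is evaluation at a point of $E\otimes\overline\Ff_p$ for some elementary abelian $p$-subgroup $E$. The ring $H^*(BG)/\pp_E$ has Krull dimension equal to the rank of $E$, and $\pp_{E'}\subset\pp_E$ if and only if $E$ is conjugate to a subgroup of $E'$.
\end{thm}

The next lemma is a form of Duflot's theorem \cite{Duf81}. The proof is that of Broto and Henn \cite{BH93}.

\begin{lem}\label{lem:Duflot}
Let $E$ be a central elementary abelian $p$-subgroup of $G$. A homogeneous class $w\in H^*(BG)$ with $w\notin\pp_E$ is not a zero divisor.
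\end{lem}
\begin{proof}
Multiplication $\mu:E\times G\to G$ induces an injective ring homomorphism $\mu^*:H^*(BG)\to H^*(BE)\otimes H^*(BG)$. Filter the target by the degree in the second factor. The lowest term of $\mu^*w$ is $w|_E\otimes1$, and the non-nilpotent class $w|_E$ is not a zero divisor in $H^*(BE)$. Hence $\mu^*w\cdot\mu^*u\neq0$ whenever $u\neq0$.
\end{proof}

For $C\subset G$, let $\tr_C^G:H^*(BC)\to H^*(BG)$ be the Becker--Gottlieb transfer \cite{BG75}. It is a homomorphism of $H^*(BG)$-modules, and it is the usual transfer of a covering when $C$ has finite index. We write $g^*$ for the maps on cohomology induced by $y\mapsto g^{-1}yg$.

\begin{thm}[Feshbach {\cite[Theorem II.11]{Fes79}}]\label{thm:Feshbach}
Let $K,C\subset G$, and let $M_1,\dots,M_s$ be the connected components of the orbit type strata of $K\backslash G/C$. Choose a point $Kg_iC\in M_i$ for each $i$. Then for all $u\in H^*(BC)$,
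\[(\tr_C^Gu)|_K=\sum_{i=1}^s m_i\,\tr^K_{K\cap g_iCg_i^{-1}}\,g_i^*\bigl(u|_{g_i^{-1}Kg_i\cap C}\bigr).\]
Here $m_i\in\Zz$ is the internal Euler characteristic of $M_i$, which is $1$ if $M_i$ is a point.
\end{thm}

Finally, we need the additivity of the Evens norm modulo transfers, together with the fact that the norm of the Euler class of a line bundle is the Euler class of its direct image. See \cite[Chapter 6]{Eve91}, and \cite{FM87} for general finite coverings.

\begin{prop}[Evens]\label{prop:Evens}
Let $L$ be a normal subgroup of index $p$ in a compact Lie group $K$. For a character $\gamma$ of $L$, put $e(\gamma)=c_p(\Ind_L^K\gamma)$. Then $e(\gamma\otimes\gamma')-e(\gamma)-e(\gamma')$ lies in the image of $\tr_L^K$ for all characters $\gamma,\gamma'$.
\end{prop}

\section{A class of degree $2p+3$}\label{sec:class}
In this section $n=p^jr$ with $j\geq2$ and $r\geq1$. Let $A=(\Zz/p)^j$, and index the standard basis of $\Cc^n$ by $X=A\times\{1,\dots,r\}$. The group $A$ acts freely on $X$ by translation in the first coordinate, written $x\mapsto x+a$. Let $T$ be the diagonal torus of $PU(n)$, and put
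\[P=T\rtimes A\subset PU(n),\qquad P_B=T\rtimes B\ \text{ for subgroups }B\subset A.\]
Let $t_x$, $x\in X$, be the coordinate characters of the diagonal torus of $U(n)$. Then
\[H^*(BT)=\Sym(I)\subset\Ff_p[t_x:x\in X],\qquad I=\Bigl\{\sum\lambda_xt_x:\sum\lambda_x=0\Bigr\}.\]
The operator $\nabla=\sum_x\partial/\partial t_x$ commutes with $A$ and vanishes on $\Sym(I)$.

Let $T[p]$ be the $p$-torsion subgroup of $T$, and let $E=T[p]^A$.

\begin{lem}\label{lem:centralizer}
The group $E$ has rank $j+r-1$, and its centralizer in $PU(n)$ is $P$.
\end{lem}
\begin{proof}
An element of $T$ is fixed by $A$ exactly when it is represented by a diagonal matrix whose entry at $(a,l)$ is $\lambda(a)s_l$, with $\lambda\in\Hom(A,S^1)$ and $s_l\in S^1$. Let $\tilde E$ be the group of such matrices with $s_l^p=1$ for all $l$. It maps onto $E$ with kernel of order $p$, which gives the rank.

Clearly $P$ centralizes $E$. Conversely, suppose that the image of $y\in U(n)$ centralizes $E$. Then $yty^{-1}=\psi(t)t$ for all $t\in\tilde E$, where $\psi$ is a character of $\tilde E$. The character group of $\tilde E$ is $A\times\Ff_p^r$. The characters of $\tilde E$ on the coordinate lines are distinct, and they form the set $A\times\{\epsilon_1,\dots,\epsilon_r\}$, where the $\epsilon_l$ are the standard basis vectors. So $y$ permutes the coordinate lines, acting on this set as a translation. Since $p\geq3$ and no three of the $\epsilon_l$ are collinear, the translation lies in $A$. Hence the image of $y$ lies in $P$.
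\end{proof}

Fix a nonzero element $h\in A$, let $H=\langle h\rangle$, and let $o=(0,1)\in X$. Fix also a homomorphism $\varphi:A\to\Ff_p$ with $\varphi(h)=1$, and regard it as a function on $X$ through the first coordinate. Define
\begin{gather*}
e_x=c_p\bigl(\Ind_T^{P_H}(t_x-t_{x+h})\bigr)\in H^{2p}(BP_H)\quad(x\in X),\\
\theta=\tr_{P_H}^P(e_o)\in H^{2p}(BP),\qquad z=\chi\theta\in H^{2p+3}(BP).
\end{gather*}
Here we write $\chi$ also for its restrictions. The class $\theta|_T$ is the mod $p$ reduction of the integral polynomial
\[\Theta=\sum_{a\in A/H}\ \prod_{i=0}^{p-1}\bigl(t_{o+a+ih}-t_{o+a+(i+1)h}\bigr).\]

Restricting matrices to the span of the basis vectors indexed by $o+H$ gives a homomorphism
\[q:P_H\to N_p,\qquad q(h)=\sigma,\qquad q^*\chi=\chi.\]
It maps the subgroup generated by $h$ and $\mathrm{diag}(\omega^{\varphi(x)})$ isomorphically onto $\Gamma$. In particular $\chi|_P\neq0$ by \eqref{eq:Gamma}.

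The nonvanishing of $z$ rests on the following algebraic fact.

\begin{lem}\label{lem:cyclotomic}
There is no $A$-invariant polynomial $F\in\Zz[t_x:x\in X]$, homogeneous of degree $p+1$, with $\nabla F\equiv\Theta\pmod p$.
\end{lem}
\begin{proof}
Suppose that $\nabla F-\Theta=pR$, so that $R$ is invariant and homogeneous of degree $p$. Consider the ring homomorphism
\[\Phi:\Zz[t_x:x\in X]\to\Zz[\omega],\qquad t_x\mapsto\omega^{\varphi(x)}.\]
If $f$ is homogeneous of degree $p$, then $\Phi(af)=\Phi(f)$ for all $a\in A$. In particular, since $\prod_{i=0}^{p-1}\omega^i=1$,
\begin{equation}\label{eq:Theta}
\Phi(\Theta)=p^{j-1}(1-\omega)^p.
\end{equation}

Since $A$ permutes the variables freely, the order of the stabilizer of a monomial divides its degree. So all monomials of degree $p+1$ have free orbits, and $F=\sum_{a\in A}aF_0$ for an integral polynomial $F_0$, homogeneous of degree $p+1$. Hence
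\begin{equation}\label{eq:F}
\Phi(\nabla F)=p^j\,\Phi(\nabla F_0).
\end{equation}
A monomial of degree $p$ either has a free orbit or equals $\prod_{b\in B}t_{x+b}$ for a subgroup $B$ of order $p$. In the second case its orbit has $p^{j-1}$ elements, and $\Phi$ sends each of them to $1$, because $\sum_{b\in B}b=0$. As $R$ is an integral combination of orbit sums,
\begin{equation}\label{eq:R}
\Phi(R)\in p^{j-1}\Zz+p^j\Zz[\omega].
\end{equation}

Put $\pi=1-\omega$, so that $(p)=(\pi^{p-1})\subset(\pi^2)$. Applying $\Phi$ to $\nabla F-\Theta=pR$ and dividing by $p^j$, we get from \eqref{eq:Theta}--\eqref{eq:R} that
\[\pi^p/p\in\Phi(\nabla F_0)+\Zz+(\pi^2).\]
Let $\mathbf 1=(1,\dots,1)$. By Euler's identity for the polynomial $\partial F_0/\partial t_x$ of degree $p$,
\[\frac{\partial\nabla F_0}{\partial t_x}(\mathbf 1)=\Bigl(\nabla\frac{\partial F_0}{\partial t_x}\Bigr)(\mathbf 1)=p\,\frac{\partial F_0}{\partial t_x}(\mathbf 1).\]
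So the Taylor expansion of $\nabla F_0$ at $\mathbf 1$ gives $\Phi(\nabla F_0)\in\Zz+(\pi^2)$, and therefore $\pi^p/p\in\Zz+(\pi^2)$. But $\pi^p/p$ is a unit multiple of $\pi$, while every integer in $(\pi)$ lies in $(\pi^2)$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:nonzero}
The class $z$ is nonzero.
\end{prop}
\begin{proof}
Consider the Serre spectral sequence
\[E_2^{s,t}=H^s(A;H^t(BT))\Longrightarrow H^{s+t}(BP).\]
No differential hits the column $s=1$, so $E_\infty^{1,*}\subset E_2^{1,*}$. Since $H^3(BT)=0$, the class $\chi$ determines an element $[\chi]\in H^1(A;I)$. If $[\chi]$ were zero, then $\chi|_P$ would be pulled back from $BA$. It would then vanish, because the subgroup $A\subset P$ lifts to $U(n)$. Thus $[\chi]\neq0$.

In the exact sequence $0\to I\to\Ff_p\{t_x:x\in X\}\to\Ff_p\to0$, the middle term is a free $\Ff_p[A]$-module. So $H^1(A;I)$ is spanned by the class of the cocycle $a\mapsto at_o-t_o$, and $[\chi]$ is a nonzero multiple of this class.

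Suppose that $z=0$. Then $[\chi]\cdot\theta|_T=0$ in $H^1(A;\Sym^{p+1}I)$, so there is $w\in\Sym^{p+1}I$ with
\[(at_o-t_o)\,\theta|_T=aw-w\quad\text{for all }a\in A.\]
The polynomial $\bar F=t_o\,\theta|_T-w$ is $A$-invariant and satisfies $\nabla\bar F=\theta|_T$. Being a combination of orbit sums of monomials, it lifts to an invariant integral polynomial of degree $p+1$. This contradicts Lemma \ref{lem:cyclotomic}.
\end{proof}

We now turn to the vanishing properties of $z$.

\begin{lem}\label{lem:essential}
The class $z$ has the following properties.
\begin{enumerate}[\rm(a)]
\item $z|_{P_B}=0$ for every proper subgroup $B\subset A$.
\item $\beta(\psi)\,z=0$ for every $\psi\in H^1(BA)=\Hom(A,\Ff_p)$.
\item $z|_{C_P(y)}=0$ for every element $y\in P\setminus E$ of order $p$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $x\in X$, and put $\gamma=t_x-t_o$ and $\gamma'=t_{x+h}-t_{o+h}$. Then
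\[t_x-t_{x+h}=(t_o-t_{o+h})+\gamma-\gamma'.\]
The characters $\gamma$ and $\gamma'$ are conjugate in $P_H$, so $\Ind_T^{P_H}(-\gamma')$ is dual to $\Ind_T^{P_H}\gamma$. As $p$ is odd, their Euler classes are opposite. Hence $e_x-e_o$ is a transfer from $T$ by Proposition \ref{prop:Evens}. Since $\chi|_T=0$, multiplication by $\chi$ kills all transfers from $T$, and so
\begin{equation}\label{eq:ex}
\chi e_x=\chi e_o\quad\text{for all }x\in X.
\end{equation}
Now apply the double coset formula. If $H\not\subset B$, then $\theta|_{P_B}$ is a sum of transfers from $T$, and $z|_{P_B}=0$. If $H\subset B$, then by \eqref{eq:ex},
\[z|_{P_B}=\sum_{a\in A/B}\tr_{P_H}^{P_B}(\chi e_{o+a})=[A:B]\,\tr_{P_H}^{P_B}(\chi e_o)=0.\]

(b) We have $e_o=q^*e$, where $e\in H^{2p}(BN_p)$ is the Euler class of the representation induced from the corresponding root of $PU(p)$. This root takes the value $\omega^{\pm1}$ on $\tau$, so
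\[e|_\Gamma=\pm\prod_{i\in\Ff_p}(\eta+i\xi)=\pm(\eta^p-\xi^{p-1}\eta).\]
By \eqref{eq:Gamma}, there is $\lambda\in\Ff_p^\times$ such that $\xi e$ and $\lambda\beta\mathcal P^1\chi$ agree on $\Gamma$. Both vanish on the torus, so they are equal by Theorem \ref{thm:VV}. Since $\beta(\psi)|_{P_H}=\psi(h)q^*\xi$ and $j\geq2$,
\[\beta(\psi)\,\theta=\lambda\psi(h)\,\tr_{P_H}^P(\beta\mathcal P^1\chi)=\lambda\psi(h)\,p^{j-1}\beta\mathcal P^1\chi=0.\]

(c) If $y\in T$, then $y$ is not fixed by $A$. So $C_P(y)=P_B$ for a proper subgroup $B$, and (a) applies. If $y\notin T$, choose $\psi:P\to A\to\Ff_p$ with $\psi(y)=1$. Then
\[C_P(y)=\langle y\rangle\times\bigl(C_P(y)\cap\ker\psi\bigr).\]
By the K\"unneth formula, $\beta(\psi)$ is not a zero divisor in $H^*(BC_P(y))$, and the claim follows from (b).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof of main}
Two more steps are needed. We show that $z$ vanishes on the subgroups of $P$ of small nilpotency class, and then we pass from $P$ to $PU(n)$. The first step uses a count of Loewy lengths, in the spirit of Carlsson's work on free complexes \cite{Car83}.

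\begin{lem}\label{lem:long transfer}
Let $Q$ be a compact Lie group that is nilpotent of class at most $c$. Let $N$ be an abelian normal subgroup such that $A=Q/N$ is an elementary abelian $p$-group, and let $Q_B$ denote the preimage of a subgroup $B\subset A$. For $d\geq0$ put
\[\ell=\sum_{t=0}^d\bigl(t(c-1)+1\bigr).\]
If $[A:B]\geq p^\ell$, then $\tr_{Q_B}^Q$ is zero on $H^d(BQ_B)$.
\end{lem}
\begin{proof}
Let $J$ be the augmentation ideal of $\Zz[A]$. The subgroup $J^cN$ is generated by commutators of length $c+1$, so it is trivial. Hence $J^c$ also kills the character group $\hat N$. The ring $H^*(BN)$ is generated by $H^1(BN)\cong\hat N[p]$ and by the first Chern classes of the elements of $\hat N$. If $J^s$ kills a module $M$ and $J^{s'}$ kills a module $M'$, then $J^{s+s'-1}$ kills $M\otimes M'$. It follows that
\begin{equation}\label{eq:Loewy}
J^{t(c-1)+1}H^t(BN)=0\quad\text{for all }t\geq0.
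\end{equation}

Let $C^*$ be the mod $p$ singular cochain complex of the free $A$-space $EQ/N\simeq BN$. The hypercohomology $H^*(B;C^*)$ is $H^*(BQ_B)$, and corestriction corresponds to the transfer. Let $D=\tau_{\leq d}C^*$ be the truncated subcomplex. Then $H^d(B;D)\to H^d(B;C^*)$ is an isomorphism for every $B$, so we may replace $C^*$ by $D$.

Filter $D$ by its truncations, and refine this filtration using the submodules $J^sH^t(BN)$. By \eqref{eq:Loewy} we obtain $A$-subcomplexes
\[0=D_0\subset D_1\subset\dots\subset D_\ell=D\]
such that each $D_s/D_{s-1}$ is quasi-isomorphic to a trivial $\Ff_p[A]$-module placed in a single degree. With trivial coefficients, restriction to a subgroup of an elementary abelian $p$-group is surjective. Therefore corestriction from a subgroup of index $p$ is zero.

Choose a chain $B=B_0\subset B_1\subset\dots\subset B_\ell\subset A$ with $[B_{s+1}:B_s]=p$. Let $u\in H^d(B;D)$. We claim that the corestriction of $u$ to $B_s$ is the image of a class $u_s\in H^d(B_s;D_{\ell-s})$. This is clear for $s=0$. Given $u_s$, its corestriction to $B_{s+1}$ maps to zero in $H^d(B_{s+1};D_{\ell-s}/D_{\ell-s-1})$ by naturality and the previous paragraph. So it comes from a class $u_{s+1}\in H^d(B_{s+1};D_{\ell-s-1})$, which proves the claim. Taking $s=\ell$ shows that the corestriction of $u$ to $B_\ell$, and hence to $A$, is zero.
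\end{proof}

\begin{prop}\label{prop:vanishing}
In the notation of Section \ref{sec:class}, suppose that $c=1$ or $j\geq(2p^2+p)c$. Then $z|_Q=0$ for every nilpotent subgroup $Q\subset P$ of class at most $c$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:essential}(a) we may assume that $Q$ maps onto $A$. Put $N=Q\cap T$ and $Q_H=Q\cap P_H$. There is only one double coset in $Q\backslash P/P_H$, so
\[\theta|_Q=\tr_{Q_H}^Q(e_o|_{Q_H}),\qquad[Q:Q_H]=p^{j-1}.\]
If $Q$ is abelian, every representation of $Q_H$ is a sum of characters and so extends to $Q$. Then $e_o|_{Q_H}$ is restricted from $Q$, and its transfer is zero. If $j\geq(2p^2+p)c$, we apply Lemma \ref{lem:long transfer} with $d=2p$, which is possible because
\[\ell=(2p+1)(pc-p+1)\leq(2p^2+p)c-1\leq j-1.\]
In both cases $\theta|_Q=0$.
\end{proof}

The hypothesis of the next proposition says that $z$ is central essential in the sense of Kuhn \cite{Kuh07}. For finite groups, the link between such classes on centralizers and associated primes is known from work of Carlson \cite{Car95} and Okuyama (see \cite{DC26}). We need the version below, which produces a transfer, because it controls the restrictions to all subgroups at once.

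\begin{prop}\label{prop:lifting}
Let $E$ be an elementary abelian $p$-subgroup of a compact Lie group $G$, and let $C=C_G(E)$. Let $z\in H^*(BC)$ be a nonzero homogeneous class such that $z|_{C_C(y)}=0$ for every $y\in C\setminus E$ of order $p$. Then there is a product $w\in H^*(BC)$ of Chern classes with
\[\tr_C^G(zw)|_C\neq0.\]
\end{prop}
\begin{proof}
Since $z\neq0$, every central element of $C$ of order $p$ lies in $E$. So $E$ is characteristic in $C$, and $N_G(C)=N_G(E)$. The group $W=N_G(E)/C$ acts faithfully on $E$, and in particular it is finite.

Apply Theorem \ref{thm:Feshbach} with $K=C$ to a class $zw$. The fixed set of $C$ on $G/C$ is $W$, and it contributes $\sum_{g\in W}g^*(zw)$. Each of the finitely many other terms is a transfer from a subgroup $K_i=C\cap g_iCg_i^{-1}$ with $g_i\notin N_G(E)$. There are two cases.

Suppose that $E\subset K_i$. Then $g_i^{-1}Eg_i$ is a central subgroup of $g_i^{-1}Cg_i\cap C$. It is different from $E$, so it contains an element $y\notin E$. Thus $g_i^{-1}Cg_i\cap C\subset C_C(y)$, and the term is zero by hypothesis.

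Suppose that $E\not\subset K_i$. Choose a character $\psi$ of $K_iE$ that is trivial on $K_i$ and nontrivial on $E$, and an irreducible representation $U$ of $C$ whose restriction to $K_iE$ contains $\psi$. The Euler class $\varepsilon_i$ of $U$ vanishes on $K_i$, so it kills every transfer from $K_i$. By Schur's lemma $E$ acts on $U$ through $\psi$. Hence $\varepsilon_i|_E$ is not nilpotent, and $\varepsilon_i$ is not a zero divisor by Lemma \ref{lem:Duflot}. So this term is zero as well. We have shown that
\begin{equation}\label{eq:trace}
\tr_C^G(zw)|_C=\sum_{g\in W}g^*z\cdot g^*w.
\end{equation}

It remains to choose $w$, which we do as in Dedekind's proof of the independence of characters. For each $\gamma\in W\setminus\{1\}$, take a character $\psi$ of $E$ with $\gamma^*\psi\neq\psi$, and an irreducible representation $U$ of $C$ on which $E$ acts through $\psi$. Write $\dim U=p^sd$ with $p\nmid d$, and put $v_\gamma=c_{p^s}(U)$. Then
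\[(v_\gamma-\gamma^*v_\gamma)|_E=d\,\bigl(c_1(\psi)-c_1(\gamma^*\psi)\bigr)^{p^s},\]
so $v_\gamma-\gamma^*v_\gamma$ is not a zero divisor by Lemma \ref{lem:Duflot}. If \eqref{eq:trace} were zero for every monomial $w$ in the classes $v_\gamma$, then expanding the product would give
\[\sum_{g\in W}g^*z\prod_{\gamma\neq1}(g^*v_\gamma-\gamma^*v_\gamma)=0.\]
The summands with $g\neq1$ are zero, and the summand with $g=1$ is not. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G=PU(n)$, and take $j=k$ and $r=m$ in Section \ref{sec:class}. By Lemma \ref{lem:centralizer}, Proposition \ref{prop:nonzero} and Lemma \ref{lem:essential}(c), Proposition \ref{prop:lifting} applies with $C=P$ and $z=\chi\theta$. Let $w$ be the class it provides, and put $\alpha=\tr_P^G(\theta w)$. Then $\alpha$ has even degree and
\[\chi\alpha=\tr_P^G(zw)\neq0.\]
Let $Q\subset G$ be nilpotent of class at most $c$. For every $g\in G$, the subgroup $g^{-1}Qg\cap P$ of $P$ has class at most $c$, so $z$ vanishes on it by Proposition \ref{prop:vanishing}. Theorem \ref{thm:Feshbach} now gives $(\chi\alpha)|_Q=0$.
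\end{proof}

\begin{rem}
For fixed $p$, the linear relation between $j$ and $c$ in Proposition \ref{prop:vanishing} has the right order of growth. Indeed, $H^*(BT)\to H^*(BT[p])$ is a split injection of $A$-modules. So the proof of Proposition \ref{prop:nonzero} shows that $z$ is nonzero on the finite group $T[p]\rtimes A$, which has class at most $j(p-1)+1$.
\end{rem}

\section{Proof of Theorem \ref{thm:primes}}\label{sec:proof of primes}
We first bound the annihilator of $z$ from below, keeping the notation of Section \ref{sec:class}.

\begin{lem}\label{lem:annihilator}
Every element of $\pp_E\subset H^*(BP)$ has a power that annihilates $z$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:essential}, the ideal $\Ann(z)$ contains $\beta(\psi)$ for all $\psi\in H^1(BA)$, and the image of $\tr_{P_B}^P$ for all proper subgroups $B\subset A$. Let $E'\subset P$ be an elementary abelian $p$-subgroup, and let $v\in E'\otimes\overline\Ff_p$ be a point at which $\Ann(z)$ vanishes. By Theorem \ref{thm:Quillen} and the Nullstellensatz, it is enough to show that $v\in E\otimes\overline\Ff_p$.

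Since all the classes $\beta(\psi)$ vanish at $v$, we have $v\in(E'\cap T)\otimes\overline\Ff_p\subset T[p]\otimes\overline\Ff_p$. Let $B$ be the stabilizer of $v$ in $A$. As $A$ is abelian, $B$ fixes every point $v'$ of the orbit $Av$. So for a character $\gamma$ of $T$, the Euler class of $\Ind_T^{P_B}\gamma$ takes the value $\gamma(v')^{|B|}$ at $v'$. These classes separate the points of $Av$. Hence there is $u\in H^*(BP_B)\otimes\overline\Ff_p$ with value $1$ at $v$ and value $0$ at the other points of $Av$, and then
\[(\tr_{P_B}^Pu)(v)=\sum_{a\in A/B}u(av)=1.\]
This forces $B=A$. Thus $v\in(T[p]\otimes\overline\Ff_p)^A=E\otimes\overline\Ff_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
Let $G=PU(n)$. The decomposition $\Cc^n=(\Cc^p)^{\otimes i}\otimes\Cc^{n/p^i}$ embeds $\Gamma^i\times PU(n/p^i)$ in $G$. This subgroup is the centralizer of $\Gamma^i$. Indeed, the pairing on $\Gamma^i$ given by commutators of lifts to $U(n)$ is nondegenerate. So any element of the centralizer can be multiplied by an element of $\Gamma^i$ so that its lifts commute with those of $\Gamma^i$, and then Schur's lemma applies.

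Let $E\subset P\subset PU(n/p^i)$ and $z\in H^*(BP)$ be as in Section \ref{sec:class}, with $r=n/p^{i+j}$. Define
\[E_{i,j}=\Gamma^i\times E,\qquad C=\Gamma^i\times P,\qquad z'=1\otimes z\in H^*(BC).\]
By Lemma \ref{lem:centralizer}, $E_{i,j}$ has the stated rank and $C=C_G(E_{i,j})$. By Proposition \ref{prop:nonzero} and Lemma \ref{lem:essential}(c), the class $z'$ satisfies the hypothesis of Proposition \ref{prop:lifting}. So there is a class $Z=\tr_C^G(z'w)$ with $Z|_C\neq0$.

Let $u\in H^*(BG)$ be homogeneous. If $uZ=0$, then $u|_C$ is a zero divisor, so $u\in\pp_{E_{i,j}}$ by Lemma \ref{lem:Duflot}. Conversely, suppose that $u\in\pp_{E_{i,j}}$. Then $u|_C$ lies in the ideal of $H^*(B\Gamma^i)\otimes H^*(BP)$ generated by $H^1(B\Gamma^i)$ and $\pp_E$. By Lemma \ref{lem:annihilator} a power of $u|_C$ kills $z'$, so a power of $u$ kills $Z$. Hence
\[\sqrt{\Ann(Z)}=\pp_{E_{i,j}}.\]
Since $H^*(BG)$ is Noetherian, $\pp_{E_{i,j}}$ is an associated prime of the ideal generated by $Z$, and therefore of $H^*(BG)$. It is not minimal by Theorem \ref{thm:Quillen}, because $E_{i,j}$ is a proper subgroup of $\Gamma^i\times T[p]$.

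The commutator pairing on $E_{i,j}$ has rank $2i$. For fixed $i$, the rank of $E_{i,j}$ is strictly decreasing in $j$, since $p\geq3$. So the subgroups $E_{i,j}$ are pairwise nonconjugate, and the primes $\pp_{E_{i,j}}$ are distinct by Theorem \ref{thm:Quillen}. Finally, the depth is at most the dimension of any associated prime, and $E_{0,k}$ has rank $k+m-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG75}
J.~C. Becker and D.~H. Gottlieb, \emph{The transfer map and fiber bundles}, Topology \textbf{14} (1975), 1--12.

\bibitem{BH93}
C.~Broto and H.-W. Henn, \emph{Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces}, Quart. J. Math. Oxford \textbf{44} (1993), 155--163.

\bibitem{Car95}
J.~F. Carlson, \emph{Depth and transfer maps in the cohomology of groups}, Math. Z. \textbf{218} (1995), 461--468.

\bibitem{Car83}
G.~Carlsson, \emph{On the homology of finite free $(\Zz/2)^n$-complexes}, Invent. Math. \textbf{74} (1983), 139--147.

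\bibitem{DC26}
X.~Dai and K.~F. Chao, \emph{Centralizer excess as an obstruction to Carlson's depth conjecture}, arXiv:2607.27672.

\bibitem{Duf81}
J.~Duflot, \emph{Depth and equivariant cohomology}, Comment. Math. Helv. \textbf{56} (1981), 627--637.

\bibitem{Eve91}
L.~Evens, \emph{The cohomology of groups}, Oxford University Press, 1991.

\bibitem{FanA}
F.~Fan, \emph{A formula for the mod $p$ cohomology of $BPU(p)$}, arXiv:2503.23399.

\bibitem{FanB}
F.~Fan, \emph{Counterexamples to a conjecture of Adams}, arXiv:2501.07797.

\bibitem{Fes79}
M.~Feshbach, \emph{The transfer and compact Lie groups}, Trans. Amer. Math. Soc. \textbf{251} (1979), 139--169.

\bibitem{FM87}
W.~Fulton and R.~MacPherson, \emph{Characteristic classes of direct image bundles for covering maps}, Ann. of Math. \textbf{125} (1987), 1--92.

\bibitem{Kam19}
M.~Kameko, \emph{Nilpotent elements in the cohomology of the classifying space of a connected Lie group}, arXiv:1906.04499.

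\bibitem{KY08}
M.~Kameko and N.~Yagita, \emph{The Brown--Peterson cohomology of the classifying spaces of the projective unitary groups $PU(p)$ and exceptional Lie groups}, Trans. Amer. Math. Soc. \textbf{360} (2008), 2265--2284.

\bibitem{Kuh07}
N.~J. Kuhn, \emph{Primitives and central detection numbers in group cohomology}, Adv. Math. \textbf{216} (2007), 387--442.

\bibitem{Qui71}
D.~Quillen, \emph{The spectrum of an equivariant cohomology ring. I, II}, Ann. of Math. \textbf{94} (1971), 549--572, 573--602.

\bibitem{VV05}
A.~Vavpeti\v c and A.~Viruel, \emph{On the mod $p$ cohomology of $BPU(p)$}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4517--4532; arXiv:math/0312441.

\bibitem{Vis07}
A.~Vistoli, \emph{On the cohomology and the Chow ring of the classifying space of $PGL_p$}, J. Reine Angew. Math. \textbf{610} (2007), 181--227.

\end{thebibliography}
\end{document}
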